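\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Brunn--Minkowski inequality for $\A$-harmonic capacities]{The Brunn--Minkowski inequality and its equality cases for $\A$-harmonic capacities of compact sets}
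\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$ and $1<p<\infty$, and let $\A$ be an elliptic vector field, homogeneous of degree $p-1$ and continuously differentiable away from the origin. The equation $\nabla\cdot\A(\nabla u)=0$ defines a capacity, through the capacitary function when $p<n$ and through the Green's function with pole at infinity when $p\ge n$. We prove the Brunn--Minkowski inequality for this capacity on all compact sets. For sets of positive capacity, we show that equality holds exactly when the sets, with their holes filled, are convex and homothetic.

Neither a variational structure nor further regularity of $\A$ is assumed. The equality statement is new even for convex sets, where it answers a question of Akman, Lewis, Saari, and Vogel. For nonconvex sets, the theorem extends recent work of Akman on the $p$-Laplace equation.
\end{abstract}

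\maketitle
\tableofcontents

\section{Introduction}

According to the Brunn--Minkowski theorem, nonempty compact sets $E_1,E_2\subset\rn$ satisfy
\begin{equation}\label{vol}
\mathrm{Vol}(\la E_1+(1-\la)E_2)^{1/n}\ge\la\,\mathrm{Vol}(E_1)^{1/n}+(1-\la)\,\mathrm{Vol}(E_2)^{1/n},\qquad 0<\la<1.
\end{equation}
If both volumes are positive, equality occurs only for homothetic convex sets (see \cite{G}). For convex bodies, Borell proved analogues of \eqref{vol} for Newtonian capacity \cite{B1} and for planar logarithmic capacity \cite{B2}. Caffarelli, Jerison, and Lieb \cite{CJL} settled the Newtonian equality case. The $p$-Laplace versions are due to Colesanti and Salani \cite{CS} for $1<p<n$ and to Colesanti and Cuoghi \cite{CC} for $p=n$.

Akman, Gong, Hineman, Lewis, and Vogel \cite{AGHLV}, for $1<p<n$, and Akman, Lewis, Saari, and Vogel \cite{ALSV}, for $p\ge n$, considered the equations $\nabla\cdot\A(\nabla u)=0$ with $\A$ in the class $M_p(\alpha)$ of Definition \ref{defM}. They proved the inequality for compact convex sets. They showed that equality implies homothety under two additional assumptions:
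\begin{equation}\label{extra}
\begin{split}
(i)&\ \ D\A\text{ is locally Lipschitz on }\rn\setminus\{0\},\\
(ii)&\ \ \A=\nabla f\text{ for a function $f$ homogeneous of degree }p.
\end{split}
\end{equation}
In their proofs, $(ii)$ provides an explicit fundamental solution with positively curved levels, while $(i)$ provides $C^2$ solutions and unique continuation. Whether \eqref{extra} is needed is asked after Theorem A of \cite{ALSV}.

Without convexity, Pommerenke \cite{P} proved the inequality for the logarithmic capacity of planar continua. Recently Akman \cite{A} obtained the inequality and its equality cases for all compact sets and all $p$, in the case of the $p$-Laplace equation. His treatment of equality uses analytic continuation. For Riesz capacities, see Clark and Laugesen \cite{CL}.

In this article we remove both assumptions in \eqref{extra}, as well as the convexity of the sets, for every $1<p<\infty$.

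\section{Notation and statement of results}

Throughout, $n\ge2$, $1<p<\infty$, and $\xi=(p-n)/(p-1)$. We write $B(x,r)$ for an open ball and $d(x,E)$ for the distance from $x$ to $E$. For a nonempty compact set $E$, let $\Om_E$ be the unbounded component of $\rn\setminus E$. The \emph{filling} of $E$ is $\hat E=\rn\setminus\Om_E$. We put $E^\delta=\{x:d(x,E)\le\delta\}$. A function $v$ on $\Om_E$ \emph{vanishes on $E$} if $\zeta v\in W^{1,p}_0(\Om_E)$ for all $\zeta\in C_0^\infty(\rn)$. Two sets are \emph{homothetic} if one is the image of the other under a map $x\mapsto ax+b$ with $a>0$.

\begin{definition}\label{defM}
For $\alpha>1$, the class $M_p(\alpha)$ consists of the $C^1$ maps $\A:\rn\setminus\{0\}\to\rn$ such that, for $\eta\ne0$, $\zeta\in\rn$, and $t>0$,
\[
\lan D\A(\eta)\zeta,\zeta\ran\ge\alpha^{-1}|\eta|^{p-2}|\zeta|^2,\quad
\sum_i|\nabla\A_i(\eta)|\le\alpha|\eta|^{p-2},\quad \A(t\eta)=t^{p-1}\A(\eta).
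\]
We set $\A(0)=0$. A weak solution $u\in W^{1,p}_{\rm loc}$ of $\nabla\cdot\A(\nabla u)=0$ is called $\A$-harmonic.
\end{definition}

If $p<n$, the \emph{capacitary function} of $E$ is the $\A$-harmonic function $U:\Om_E\to[0,1]$ such that $1-U$ vanishes on $E$ and $U\to0$ at infinity. One sets
\[
\mathrm{Cap}_\A(E)=\int_{\Om_E}\lan\A(\nabla U),\nabla U\ran\,dx .
\]
If $p\ge n$, let $F$ and $\gamma$ be the fundamental solution and the constant of Lemma \ref{fund}. The \emph{Green's function} of $E$ is the $\A$-harmonic function $G\ge0$ in $\Om_E$ which vanishes on $E$ and for which $k=G-F$ is bounded near infinity. We define
\begin{equation}\label{defR}
\cR(E)=\begin{cases}
\mathrm{Cap}_\A(E)^{1/(n-p)}&\text{when }p<n,\\
e^{-k(\infty)/\gamma}&\text{when }p=n,\\
(-k(\infty))^{1/\xi}&\text{when }p>n,
\end{cases}
\end{equation}
with $\cR(E)=0$ if $p=n$ and $E$ has no Green's function. Lemma \ref{pot} shows that these definitions make sense. On convex sets they agree with those of \cite{AGHLV,ALSV}. In the notation of \cite{ALSV}, $\cR=\mathcal C_\A$ for $p=n$ and $\cR=\mathcal C_\A^{1/(p-n)}$ for $p>n$.

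\begin{mytheorem}\label{thmA}
Let $\A\in M_p(\alpha)$, let $E_1,E_2\subset\rn$ be nonempty compact sets, and let $0<\la<1$. Then
\begin{equation}\label{BM}
\cR(\la E_1+(1-\la)E_2)\ge\la\,\cR(E_1)+(1-\la)\,\cR(E_2).
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[$(a)$] If $\cR(E_1),\cR(E_2)>0$, then equality holds in \eqref{BM} if and only if $\hat E_1$ and $\hat E_2$ are convex and homothetic.
\item[$(b)$] If $\cR(E_1)=0<\cR(E_2)$, then equality holds if and only if $E_1$ is a point.
\end{itemize}
\end{mytheorem}

The theorem covers, for instance, $\A(\eta)=|\eta|^{p-2}(I+J)\eta$ with $J\neq0$ small and skew-symmetric, which violates \eqref{extra}$(ii)$. It also covers fields whose derivative is merely continuous, for which $C^2$ regularity of solutions is unavailable.

The proof also shows that the convex levels obtained in \cite{AGHLV,ALSV} are strictly convex.

\begin{mytheorem}\label{thmB}
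Let $\A\in M_p(\alpha)$, and let $E$ be compact and convex with $\cR(E)>0$. If $p<n$, then $E\cup\{U\ge t\}$ is strictly convex for $0<t<1$. If $p\ge n$, then $E\cup\{G\le t\}$ is strictly convex for $t>0$.
\end{mytheorem}

We now outline the proof. As in \cite{B1,CS,AGHLV,ALSV,A}, the inequality comes from a pointwise bound
\[
u_0(\la y+(1-\la)z)\le\max\{u_1(y),u_2(z)\}
\]
between the potentials of the three sets. This method goes back to Gabriel \cite{Ga} and Lewis \cite{L}. That it needs no convexity of the sets was shown in \cite{A} for the $p$-Laplacian.

The main new step is Proposition \ref{key}. It says that the set of pairs $(y,z)$ at which this bound is attained has a tangent vector $(a_1\omega,a_2\omega)$, with $a_1,a_2>0$, for every $\omega\in\rn$. Thus every segment in the variable $x=\la y+(1-\la)z$ lifts to a parallel segment in $y$, which forces $x\mapsto y$ to be a homothety. This is in the spirit of Bony's maximum principle \cite{Bo}, but the usual barrier argument would need \eqref{extra}$(i)$. We avoid that assumption by correcting the barriers through divergence form Dirichlet problems. Critical points are handled by Lemma \ref{conn}. No curvature bound or unique continuation theorem is used.

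The continuity of $D\A$, which is part of Definition \ref{defM}, is used in Proposition \ref{key}. We do not treat the Minkowski problems of \cite{AGHLV,ALSV}.

\section{Basic estimates for $\A$-harmonic functions}

If $u$ is $\A$-harmonic, then so is $c\,u(ax+b)+c'$ for $a,c>0$. We use freely the solvability of the Dirichlet problem, the comparison principle, and Caccioppoli's inequality. We also use boundary continuity and Hopf's lemma under a ball condition, both of which follow from the usual exponential barriers. The next lemma is taken from \cite{S,T}; see also \cite[Section 3]{ALSV}.

\begin{lemma}\label{reg}
Nonnegative $\A$-harmonic functions satisfy Harnack's inequality, so the strong maximum and minimum principles hold. If $u$ is $\A$-harmonic in $B(x,2r)$, then
\[
r\sup_{B(x,r)}|\nabla u|+r^{1+\beta}[\nabla u]_{C^\beta(B(x,r))}\le c\operatorname*{osc}_{B(x,2r)}u,
\]
where $c$ and $\beta\in(0,1)$ depend only on $n,p,\alpha$. On $\{\nabla u\ne0\}$ we have $u\in W^{2,2}_{\rm loc}$, and each derivative $u_k=\partial u/\partial x_k$ is a weak solution of
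\begin{equation}\label{lin}
\nabla\cdot(D\A(\nabla u)\nabla u_k)=0.
\end{equation}
\end{lemma}

\begin{lemma}\label{diff}
Let $u\ge v$ be $\A$-harmonic in a domain $O$. If $\tau\le|\nabla u|+|\nabla v|\le C\tau$ in $O$ for some $\tau>0$, then $u-v$ satisfies Harnack's inequality with constants depending only on $n,p,\alpha,C$. In particular, if $\nabla v\ne0$ in $O$ and $u=v$ at one point, then $u\equiv v$ in $O$.
\end{lemma}

\begin{proof}
The difference solves a linear divergence form equation with matrix $\int_0^1D\A(t\nabla u+(1-t)\nabla v)\,dt$. The norm and the ellipticity constant of this matrix are comparable to $(|\nabla u|+|\nabla v|)^{p-2}$. Apply \cite[Theorem 8.20]{GT}.
\end{proof}

To treat all $p$ together, put $\tA=\A$ when $p\ge n$ and $\tA(\eta)=-\A(-\eta)$ when $p<n$. Then $\tA\in M_p(\alpha)$. By a \emph{solution} we mean an $\tA$-harmonic function. Thus $G$ and $1-U$ are solutions.

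The following facts are contained in \cite[Lemma 5.1]{AGHLV}, after a change of sign, and in \cite[Lemmas 4.4, 4.6, 6.1 and Remark 6.2]{ALSV}. The numbering is that of the arXiv versions.

\begin{lemma}\label{fund}
There is a solution $F$ in $\rn\setminus\{0\}$ with $\int\lan\tA(\nabla F),\nabla\zeta\ran\,dx=-\zeta(0)$ for all $\zeta\in C_0^\infty(\rn)$, and with the following properties for $t>0$.
\begin{itemize}
\item If $p<n$, then $F<0$ and $F(tx)=t^\xi F(x)$.
\item If $p=n$, then $F(e_1)=1$ and $F(tx)=F(x)+\gamma\log t$ for a constant $\gamma>0$.
\item If $p>n$, then $F>0$, $F(tx)=t^\xi F(x)$, and the sets $\{F\le t\}$ are convex.
\end{itemize}
Here $F(0)=0$ for $p>n$, and $F(0)=-\infty$ otherwise.
\end{lemma}

By Euler's relation, $|\nabla F(x)|$ is comparable to $|x|^{\xi-1}$. Finally we recall Nagumo's theorem \cite{N} (see also \cite[Theorem 1.2.1]{Au}).

\begin{lemma}\label{nagumo}
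Let $Z\subset\mathbb R^m$ be locally compact, and let $X:Z\to\mathbb R^m$ be continuous. Suppose that $d(q+rX(q),Z)=o(r)$ as $r\downarrow0$ for each $q\in Z$. Then each point of $Z$ is the initial point of a $C^1$ curve $c:[0,\tau)\to Z$, $\tau>0$, with $c'=X(c)$.
\end{lemma}

\section{Capacitary and Green's functions of compact sets}

On $\Om_E$ put $u_E=1-U$ when $p<n$ and $u_E=G$ when $p\ge n$. Put $u_E=0$ on $\hat E$. Then $u_E$ is lower semicontinuous and belongs to $W^{1,p}_{\rm loc}(\rn)$, but it need not be continuous. Let $T=1$ when $p<n$ and $T=\infty$ when $p\ge n$. The next lemma adapts standard arguments (compare \cite{ALSV,A}).

\begin{lemma}\label{pot}
The quantity $\cR(E)=\cR(\hat E)$ is well defined and monotone under inclusion, and $\cR(aE+b)=a\cR(E)$ for $a>0$. If $\cR=\cR(E)>0$, then the following hold.
\begin{itemize}
\item[$(a)$] $0<u_E<T$ in $\Om_E$. The functions $u_{E^\delta}$ are continuous and increase to $u_E$ as $\delta\downarrow0$.
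\item[$(b)$] $\nabla u_E\ne0$ near infinity, and as $x\to\infty$,
\begin{equation}\label{asym}
u_E(x)=\begin{cases}
1+\cR^{-\xi}F(x)+o(|x|^\xi)&\text{when }p<n,\\
F(x)-\gamma\log\cR+o(1)&\text{when }p=n,\\
F(x)-\cR^\xi+o(1)&\text{when }p>n.
\end{cases}
\end{equation}
\item[$(c)$] The sets $\{u_E\le t\}$, $0\le t<T$, are compact, and each bounded set lies in one of them.
\item[$(d)$] If $\cR=1$, then $\int_{\{u_E<t\}}\lan\tA(\nabla u_E),\nabla u_E\ran\,dx=t$ for $0<t<T$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Comparison.} Suppose that $E'\subset E$ and that both sets have potentials. For $\ep>0$, the function $(u_E-(1+\ep)u_{E'})^+$ has bounded support and lies in $W^{1,p}_0(\Om_E)$. Using it as a test function gives $u_E\le u_{E'}$. In particular, potentials are unique.

\emph{Behavior at infinity.} Let $p\ge n$, and let $v,v'$ be solutions near infinity which differ from $F$ by bounded functions. Comparing $v$ with $(1+\ep)v'$ plus a constant gives, for large $r$,
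\begin{equation}\label{ext1}
\sup_{|x|\ge r}(v-v')=\max_{|x|=r}(v-v').
\end{equation}
Let $p<n$, and let $v,v'$ be positive $\A$-harmonic functions tending to $0$ at infinity. Comparing $v$ with a multiple of $v'$ plus $\ep$ gives
\begin{equation}\label{ext2}
\sup_{|x|\ge r}v/v'=\max_{|x|=r}v/v'.
\end{equation}
Here $r$ is any radius such that both functions satisfy the equation in a neighborhood of $\{|x|\geq r\}$.

Let $m(r)$ and $M(r)$ be the minimum and maximum on $|x|=r$ of $G-F$ if $p\ge n$, and of $U/|F|$ if $p<n$ and $U\not\equiv0$. By \eqref{ext1} and \eqref{ext2}, $m$ is nondecreasing and $M$ is nonincreasing. Lemma \ref{reg} gives $|\nabla u_E|\le C|x|^{\xi-1}$ near infinity. Apply Lemma \ref{diff} on $r<|x|<4r$ to $G-(F+m(r))$, or to $U-m(r)|F|$. We obtain
\[
M(2r)-m(r)\le C\,(m(2r)-m(r)).
\]
So $m$ and $M$ have a common limit. It is $k(\infty)$ if $p\ge n$, and we call it $\ell>0$ if $p<n$. Put $\ell=1$ if $p\ge n$.

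As $r\to\infty$, the functions $r^{-\xi}(u_E(rx)-u_E(re_1))$ converge to $\ell(F-F(e_1))$ locally uniformly in $\rn\setminus\{0\}$. By Lemma \ref{reg} their gradients converge too, so $\nabla u_E=\ell\nabla F+o(|x|^{\xi-1})$. Now test the equation with $\zeta(x/r)\min\{u_E,t\}$, where $\zeta\in C^\infty_0(\rn)$ equals $1$ near $0$, and let $r\to\infty$. This gives
\[
\int_{\{u_E<t\}}\lan\tA(\nabla u_E),\nabla u_E\ran\,dx=t\,\ell^{p-1},\qquad 0<t<T.
\]
For $p<n$, letting $t\to1$ yields $\mathrm{Cap}_\A(E)=\ell^{p-1}$, that is, $\ell=\cR^{-\xi}$. This proves $(b)$ and $(d)$. Monotonicity of $\cR$ follows from comparison. The scaling law follows from Lemma \ref{fund} and the estimate $F(x-b)-F(x)=O(|x|^{\xi-1})$.

\emph{Existence.} We may assume $0\in E$. For a value $a$ of $F$ on $\rn\setminus\{0\}$, put $h_a=(F-a)^+$ if $p\ge n$ and $h_a=(F-a)^+/|a|$ if $p<n$. Choose $a<a'$ with $\{F\le a\}\subset E^\delta\subset\{F<a'\}$. The solutions in $\Om_{E^\delta}\cap B(0,j)$ with boundary values $h_{a'}$ lie between $h_{a'}$ and $h_a$, and they increase with $j$. Their limit is $u_{E^\delta}$. It is continuous because $E^\delta$ is a union of closed balls of radius $\delta$.

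The functions $u_{E^\delta}$ increase as $\delta\downarrow0$. They are bounded by $1$ if $p<n$ and by $F$ if $p>n$. If $p=n$, they are bounded by the Green's function of $E$ whenever it exists. In these cases they converge locally uniformly in $\Om_E$ to a solution $u$. By the maximum principle, $u\le\max_{|x|=\rho}u<T$ in $B(0,\rho)$ for large $\rho$, unless $p<n$ and $u\equiv1$ in $\Om_E$. Caccioppoli's inequality bounds $u_{E^\delta}$ in $W^{1,p}_{\rm loc}(\rn)$, so $u$ vanishes on $E$. By \eqref{ext1} and \eqref{ext2}, $u$ has the required behavior at infinity. Hence $u=u_E$. For $p>n$ we also get $k(\infty)\le0$. The rest of $(a)$ and $(c)$ follows from Harnack's inequality and \eqref{asym}.
\end{proof}

The next lemma takes the place of unique continuation. Its weighted estimate and cutoff argument are modeled on work of Damascelli and Sciunzi \cite{DS} on $p$-Laplace equations with a positive source.

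\begin{lemma}\label{conn}
If $\cR(E)>0$, then the open set $\cO_E=\{x\in\Om_E:\nabla u_E(x)\ne0\}$ is connected.
\end{lemma}

\begin{proof}
Write $u=u_E$, and let $\phi\in C_0^\infty(\Om_E)$. The function $\operatorname{sgn}(u_k)(|u_k|^{p-1}-\ep^{p-1})^+\phi^2$ has compact support in $\cO_E$, so it is a test function for \eqref{lin}. Ellipticity and the Cauchy--Schwarz inequality give
\[
\int_{\{|u_k|>\ep\}}|\nabla u|^{p-2}|u_k|^{p-2}|\nabla u_k|^2\phi^2\,dx\le c\int|\nabla u|^{2p-2}|\nabla\phi|^2\,dx.
\]
Letting $\ep\to0$, we find that
\[
g=\sum_k|\nabla u|^{p-2}|u_k|^{p-2}|\nabla u_k|^2\,\mathbf 1_{\{u_k\ne0\}}\in L^1_{\rm loc}(\Om_E).
\]
Put $m=\max_k|u_k|$ and $\chi_\ep=\min\{1,(m/\ep-1)^+\}$. At almost every point of $\cO_E$, we have $\nabla m=\pm\nabla u_k$ for some $k$ with $|u_k|=m$. Hence
\[
|\nabla u|^{p-1}|\nabla\chi_\ep|\le c\,g^{1/2}\,\mathbf 1_{\{\ep<m<2\ep\}}\longrightarrow0\quad\text{in }L^1_{\rm loc}(\Om_E).
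\]

Let $W$ be a component of $\cO_E$. The function $\chi_\ep\phi\mathbf 1_W$ lies in $W^{1,2}$ and has compact support in $W$. Since $\nabla u$ is locally bounded, it is a test function for the equation of $u$. Letting $\ep\to0$ gives
\[
\int_W\lan\tA(\nabla u),\nabla\phi\ran\,dx=0\quad\text{for all }\phi\in C_0^\infty(\Om_E).
\]
If $W$ were bounded, we could by density take $\phi=\zeta u$, where $\zeta\in C_0^\infty(\rn)$ equals $1$ on $W$. This would give $\nabla u=0$ in $W$, which is false. So every component is unbounded. Since $\cO_E$ contains the exterior of a ball, there is only one.
\end{proof}

\section{The contact set of three $\A$-harmonic functions}

This section is local. We start with a familiar computation (compare \cite{Ga,L,CSq}).

\begin{lemma}\label{calc}
Let $0<\theta<1$, and let $w_0,w_1,w_2$ be $C^1$ functions. Suppose that
\[
\max\{w_1(y),w_2(z)\}-w_0(x),\qquad x=\theta y+(1-\theta)z,
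\]
has a local minimum at a pair $(y,z)$ where $\nabla w_0(x)\ne0$. Then $w_1(y)=w_2(z)$, and there are $a_1,a_2>0$ with
\[
\theta a_1+(1-\theta)a_2=1,\qquad\nabla w_0(x)=a_1\nabla w_1(y)=a_2\nabla w_2(z).
\]
If the three functions are $C^2$, then also
\begin{equation}\label{hess}
D^2w_0(x)\le\theta a_1^3D^2w_1(y)+(1-\theta)a_2^3D^2w_2(z).
\end{equation}
\end{lemma}

\begin{proof}
If $w_1(y)>w_2(z)$, then varying $z$ alone gives $\nabla w_0(x)=0$. By symmetry, $w_1(y)=w_2(z)$. For all $\zeta,\zeta'\in\rn$ we then have
\[
\lan\nabla w_0,\theta\zeta+(1-\theta)\zeta'\ran\le\max\{\lan\nabla w_1,\zeta\ran,\lan\nabla w_2,\zeta'\ran\}.
\]
By separation, $(\theta\nabla w_0,(1-\theta)\nabla w_0)=(\mu\nabla w_1,(1-\mu)\nabla w_2)$ for some $\mu\in[0,1]$. Since $\nabla w_0\ne0$, we have $0<\mu<1$. Put $a_1=\mu/\theta$ and $a_2=(1-\mu)/(1-\theta)$.

The function $\mu w_1(y)+(1-\mu)w_2(z)-w_0(x)$ has zero gradient at our pair. Its restriction to the hypersurface $\{w_1(y)=w_2(z)\}$ has a local minimum there. Its Hessian is therefore nonnegative on the tangent vectors $(a_1\zeta,a_2\zeta)$, which is \eqref{hess}.
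\end{proof}

From now on we write $\pi(y,z)=\la y+(1-\la)z$.

\begin{proposition}\label{key}
Let $\A\in M_p(\alpha)$. Let $u_0,u_1,u_2$ be $\A$-harmonic near $x_0=\pi(y_0,z_0)$, $y_0$, $z_0$, respectively. Assume that
\[
u_0(\pi(y,z))\le\max\{u_1(y),u_2(z)\}
\]
in a neighborhood of $(y_0,z_0)$. Let $Z$ be the set of pairs in this neighborhood with $u_0(\pi(y,z))=u_1(y)=u_2(z)$. Suppose that $(y_0,z_0)\in Z$ and $\nabla u_0(x_0)\ne0$, and let $a_1,a_2$ be given by Lemma \ref{calc}. Then, for every $\omega\in\rn$,
\begin{equation}\label{tangent}
d\big((y_0+ra_1\omega,\ z_0+ra_2\omega),\,Z\big)=o(r)\quad\text{as }r\downarrow0.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $|\omega|=1$ and $u_0(x_0)=0$. Put $\eta_0=\nabla u_0(x_0)$ and $\theta=\la a_1$, so that $1-\theta=(1-\la)a_2$. Let $B=B(0,6)$ and
\[
v_0(x)=\frac{u_0(x_0+rx)}r,\quad v_1(y)=\frac{u_1(y_0+ra_1y)}r,\quad v_2(z)=\frac{u_2(z_0+ra_2z)}r.
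\]
These functions are $\A$-harmonic and vanish at $0$, and $\nabla v_i\to\eta_0$ uniformly on $\bar B$ as $r\to0$. In this proof $x$ stands for $\theta y+(1-\theta)z$. For small $r$,
\[
\Phi(y,z):=\max\{v_1(y),v_2(z)\}-v_0(x)\ge0\quad\text{on }\bar B\times\bar B.
\]

Fix $\sigma\in(0,1)$. We claim that, for all small $r$,
\begin{equation}\label{claim}
\Phi\text{ has a zero in }\{(y,z):|x-\omega|\le\sigma,\ |y-z|\le\sigma\}.
\end{equation}
By Lemma \ref{calc}, $v_1(y)=v_2(z)$ at such a zero, so it corresponds to a point of $Z$. Also $|y-\omega|,|z-\omega|\le2\sigma$ there. Since $\sigma$ is arbitrary, \eqref{claim} implies \eqref{tangent}.

\smallskip
\emph{Step 1: barriers.} Let $A=D\A(\eta_0)$ and $\cL=\tr(AD^2\,\cdot\,)$. Put
\[
g(x)=e^{-N|x-\omega|^2}-e^{-4N}.
\]
Fix $N$ large and then $\kappa>0$ small, so that
\begin{equation}\label{kappa}
g(0)\ge\kappa,\qquad\cL g(x)\ge\kappa\quad\text{for }\sigma\le|x-\omega|\le2.
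\end{equation}
Let $M=(\theta(1-\theta)\sigma^2)^{-1}$, $\varphi_1=\varphi_2=M|\cdot|^2$, and $\varphi_0=M|\cdot|^2+g$. Then
\[
\Psi(y,z):=\theta\varphi_1(y)+(1-\theta)\varphi_2(z)-\varphi_0(x)=\sigma^{-2}|y-z|^2-g(x).
\]
Consider the compact set
\[
Q=\{(y,z):|x-\omega|\le2,\ |y-z|\le\sigma\}\subset\bar B(0,4)\times\bar B(0,4).
\]
It contains $(0,0)$, and $\Psi\ge0$ on $\partial Q$.

Below we choose small parameters $\ep,\rho,r,s$, in this order. Constants $C$, and the constants in $O(\cdot)$, may depend on $\A,\eta_0,\theta,\sigma$, but not on these four parameters. The number $\ep$ is chosen small in terms of such constants and $\kappa$.

\smallskip
\emph{Step 2: correction of the barriers.} Choose $\rho<\min\{\ep,|\eta_0|/8\}$ so that $|D\A-A|\le\ep$ on $B(\eta_0,4\rho)$. Let $r$ be any number so small that $|\nabla v_i-\eta_0|\le\rho$ on $\bar B$ for $i=0,1,2$. Suppose that \eqref{claim} fails for this $r$.

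Let $0<s<\rho$. By smoothing $\A$ on the unit sphere, we find a field $\A^s$, smooth on $\rn\setminus\{0\}$ and homogeneous of degree $p-1$, with
\[
\|\A^s-\A\|_{C^1(B(\eta_0,4\rho))}\le\ep s.
\]
Take $\chi\in C_0^\infty(B(\eta_0,4\rho))$ with $0\le\chi\le1$, $\chi=1$ on $B(\eta_0,3\rho)$, and $|\nabla\chi|\le2/\rho$. Define
\[
\mathcal B(\eta)=\chi(\eta)\A^s(\eta)+(1-\chi(\eta))\big(\A(\eta_0)+A(\eta-\eta_0)\big).
\]
The two fields being interpolated differ by at most $5\ep\rho$ on $B(\eta_0,4\rho)$. Hence $|D\mathcal B-A|\le C\ep$ on $\rn$. So $\mathcal B$ is smooth, Lipschitz, and uniformly elliptic, with Lipschitz and ellipticity constants independent of the parameters.

For $i=0,1,2$, let $w_i\in W^{1,2}(B)$ solve
\[
\nabla\cdot\mathcal B(\nabla w_i)=s\cL\varphi_i\quad\text{in }B,\qquad q_i:=w_i-v_i-s\varphi_i\in W_0^{1,2}(B).
\]
Since $v_i$ is $\A$-harmonic and $\cL\varphi_i=\nabla\cdot(A\nabla\varphi_i)$, we have
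\[
\nabla\cdot\big[\mathcal B(\nabla w_i)-\mathcal B(\nabla v_i+s\nabla\varphi_i)\big]
=\nabla\cdot\big[\A(\nabla v_i)+sA\nabla\varphi_i-\mathcal B(\nabla v_i+s\nabla\varphi_i)\big].
\]
The bracket on the left is a bounded, uniformly elliptic matrix applied to $\nabla q_i$. The bracket on the right is bounded by $C\ep s$, because $|\A(\nabla v_i)-\mathcal B(\nabla v_i)|\le\ep s$ and $|D\mathcal B-A|\le C\ep$. By \cite[Theorem 8.16]{GT},
\begin{equation}\label{close}
|w_i-v_i-s\varphi_i|\le C\ep s\quad\text{in }B.
\end{equation}

Difference quotients and the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} bound $w_i$ in $C^{1,\beta'}(B(0,5))$ for some $\beta'>0$, uniformly in $s$. By Schauder theory, $w_i$ is smooth in $B$. With \eqref{close} it follows that $\nabla w_i\to\nabla v_i$ uniformly on $\bar B(0,4)$ as $s\to0$. Thus, for small $s$,
\begin{equation}\label{nondiv}
|\nabla w_i-\eta_0|\le2\rho,\qquad\tr\big(D\A^s(\nabla w_i)D^2w_i\big)=s\cL\varphi_i\quad\text{on }\bar B(0,4).
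\end{equation}

\smallskip
\emph{Step 3: an interior minimum.} Let $\Phi_s(y,z)=\max\{w_1(y),w_2(z)\}-w_0(x)$. Given $(y,z)\in Q$, put
\[
\tau=s\,(\varphi_1(y)-\varphi_2(z))\frac{\eta_0}{|\eta_0|^2},\qquad y'=y+(1-\theta)\tau,\qquad z'=z-\theta\tau.
\]
Then $\theta y'+(1-\theta)z'=x$, and $y',z'\in B$ for small $s$. Write $\bar\varphi=\theta\varphi_1(y)+(1-\theta)\varphi_2(z)$. From \eqref{close} and $|\nabla v_i-\eta_0|\le\ep$ we get
\[
w_1(y)=v_1(y')+s\bar\varphi+O(\ep s),\qquad w_2(z)=v_2(z')+s\bar\varphi+O(\ep s).
\]
Since $\Phi(y',z')\ge0$, it follows that $\Phi_s\ge s\Psi-C\ep s$ on $Q$. In particular, $\Phi_s\ge-C\ep s$ on $\partial Q$. On the other hand, \eqref{kappa} and \eqref{close} give $\Phi_s(0,0)\le-\kappa s+C\ep s$. If $2C\ep<\kappa$, the minimum of $\Phi_s$ on $Q$ is therefore negative and is attained at an interior pair $(y,z)$.

Because \eqref{claim} fails, $\Phi$ has a positive minimum on $Q\cap\{|x-\omega|\le\sigma\}$. Hence $\Phi_s>0$ on this set for small $s$. So the minimizing pair satisfies $\sigma<|x-\omega|<2$.

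\smallskip
\emph{Step 4: the contradiction.} Apply Lemma \ref{calc} at the minimizing pair, and call the resulting numbers $b_1,b_2$. By \eqref{nondiv}, $b_i=1+O(\ep)$. By homogeneity,
\[
D\A^s(\nabla w_0(x))=b_1^{p-2}D\A^s(\nabla w_1(y))=b_2^{p-2}D\A^s(\nabla w_2(z)).
\]
This matrix has positive definite symmetric part. Taking its trace against \eqref{hess}, using \eqref{nondiv}, and dividing by $s$, we obtain
\[
2M\tr A+\cL g(x)\le\big(\theta b_1^{p+1}+(1-\theta)b_2^{p+1}\big)\,2M\tr A.
\]
By \eqref{kappa} this gives $\kappa\le C\ep$, which is false for small $\ep$. This proves \eqref{claim}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

Put $E_0=\la E_1+(1-\la)E_2$ and $\cR_i=\cR(E_i)$. The set $E_0$ contains translates of $\la E_1$ and of $(1-\la)E_2$. So \eqref{BM} follows from Lemma \ref{pot} if $\cR_1\cR_2=0$. Otherwise replace $E_i$ by $E_i/\cR_i$ for $i=1,2$, and replace $\la$ by $\la\cR_1/(\la\cR_1+(1-\la)\cR_2)$. This reduces \eqref{BM} and part $(a)$ to the case
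\[
\cR(E_1)=\cR(E_2)=1,
\]
which we assume until the proof of part $(b)$.

For $i=0,1,2$ write $u_i=u_{E_i}$, $\Om_i=\Om_{E_i}$, and $K_i(t)=\{u_i\le t\}$. Define
\[
u^*(x)=\min\big\{\max\{u_1(y),u_2(z)\}:\pi(y,z)=x\big\}.
\]
By Lemma \ref{pot}$(c)$, the minimum is attained, and
\begin{equation}\label{levels}
\{u^*\le t\}=\la K_1(t)+(1-\la)K_2(t)\quad\text{for }0\le t<T.
\end{equation}
So $u^*$ is lower semicontinuous. Filling is monotone and commutes with homotheties. Filling one summand at a time therefore gives
\begin{equation}\label{fill}
\la\hat E_1+(1-\la)\hat E_2\subset\hat E_0.
\end{equation}
In particular, $u^*>0$ in $\Om_0$.

\subsection{Proof of the Brunn--Minkowski inequality}

For the $p$-Laplacian the next lemma is due to Akman \cite{A}. The translation device in its proof is standard in viscosity theory (compare \cite{JLM}).

\begin{lemma}\label{comp}
Let $D$ be a bounded open set with $\bar D\subset\Om_0$, and let $v\in C(\bar D)$ be a solution in $D$. If $v\le u^*$ on $\partial D$, then $v\le u^*$ in $D$.
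\end{lemma}

\begin{proof}
Suppose that $m_0=\max_{\bar D}(v-u^*)>0$. Choose an open set $D'\Subset D$ containing $\{v-u^*\ge m_0/2\}$. For small $b\in\rn$ let
\[
m(b)=\max_{x\in\bar D'}\big(v(x+b)-u^*(x)\big).
\]
The set $S_b$ of maximizers is a nonempty compact subset of $D'$. The function $m$ is Lipschitz, and
\[
m(b')-m(b)\ge v(x+b')-v(x+b)\quad\text{for }x\in S_b.
\]
Hence one of the following holds.
\begin{itemize}
\item[(I)] $m$ is constant near $0$. Then $v$ has a local maximum at each point of $S_0$, and so is constant near that point. In this case put $b=0$.
\item[(II)] $\nabla m(b)$ exists and is nonzero for some small $b$. Then $\nabla v(x+b)=\nabla m(b)\ne0$ for all $x\in S_b$.
\end{itemize}
Let $h=v(\cdot+b)-m(b)$. Then $h\le u^*$ in $D'$, with equality exactly on $S_b$. Choose $x\in S_b$ with the largest first coordinate. Let $(y,z)$ be a minimizing pair for $t=u^*(x)>0$.

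In case (I), $u^*\ge t$ near $x$. So either $u_1\ge t$ near $y$ or $u_2\ge t$ near $z$; say the former. By the strong minimum principle, $u_1\equiv t$ near $y$. Keeping $z$ fixed, we get $u^*\le t$ near $x$. Thus $x$ is interior to $S_b$, a contradiction.

In case (II), suppose first that $u_1(y)\neq u_2(z)$, say $u_1(y)<u_2(z)=t$. For $x'$ near $x$,
\[
h(x')\le u^*(x')\le u_2\Big(\frac{x'-\la y}{1-\la}\Big),
\]
with equality at $x$. By Lemma \ref{diff} equality holds near $x$, and we reach the same contradiction. If instead $u_1(y)=u_2(z)=t$, we apply Proposition \ref{key} to $h,u_1,u_2$ and the field $\tA$, with $\omega=e_1$. It yields points of $S_b$ of the form $x+re_1+o(r)$, contrary to the choice of $x$.
\end{proof}

\begin{proof}[Proof of \eqref{BM}]
If $p<n$, then $u^*\to1$ at infinity by \eqref{levels}. If $p\ge n$, then $K_1(t)$ and $K_2(t)$ lie in $\{F\le t+C\}$. This set is convex when $p>n$, and it lies in $\bar B(0,C'e^{t/\gamma})$ when $p=n$. In both cases \eqref{levels} gives $u^*\ge F-C''$.

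Thus, for all $p$ and all $\ep,\delta\in(0,1)$, we have $(1-\ep)u_{E_0^\delta}\le u^*$ near infinity. Apply Lemma \ref{comp} in $\Om_{E_0^\delta}\cap B(0,j)$ for large $j$, and let $\ep,\delta\to0$. We obtain the first inequality in
\begin{equation}\label{sandwich}
u_0\le u^*\le\max\{u_1,u_2\}\quad\text{on }\rn.
\end{equation}
The second follows by taking $y=z=x$. Now \eqref{asym} gives $\cR(E_0)\ge1$.
\end{proof}

\subsection{The case of equality}

If $\hat E_1$ and $\hat E_2$ are convex, then the left side of \eqref{fill} is a compact convex set containing $E_0$, so it equals $\hat E_0$. If they are also homothetic, equality in \eqref{BM} follows from the scaling law.

For the converse, assume that $\cR(E_0)=1$. Then $u_0,u_1,u_2$ have the same expansion \eqref{asym}. Consequently, for $i=1,2$ and $a>0$,
\begin{equation}\label{aone}
u_0(x)=u_i(ax+b)\text{ near infinity}\quad\Longrightarrow\quad a=1.
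\end{equation}
Let $\cO=\cO_{E_0}$, which is connected by Lemma \ref{conn}. Fix $\rho$ with $\{|x|\ge\rho\}\subset\cO$. Define
\[
Z=\big\{(y,z):\pi(y,z)\in\cO,\ \max\{u_1(y),u_2(z)\}\le u_0(\pi(y,z))\big\}.
\]
By \eqref{sandwich}, equality holds in the defining inequality. By lower semicontinuity, $Z$ is relatively closed in $\pi^{-1}(\cO)$. By Lemma \ref{pot}$(c)$, $Z\cap\pi^{-1}(C)$ is compact for every compact $C\subset\cO$. For $x\in\cO$ put
\[
Y(x)=\{y:(y,z)\in Z\text{ and }\pi(y,z)=x\text{ for some }z\}.
\]

\begin{lemma}\label{contact}
The set $Z$ is nonempty, and $u_1(y)=u_2(z)=u_0(\pi(y,z))$ on $Z$.
\end{lemma}

\begin{proof}
If $Z$ is empty, then $u^*\ge u_0+\ep$ on $|x|=\rho$ for some $\ep\in(0,1)$. Put $v=u_0+\ep$ if $p\ge n$, and $v=u_0+\ep(1-u_0)$ if $p<n$. For each $\ep'\in(0,1)$ we have $(1-\ep')v\le u_0\le u^*$ near infinity. Applying Lemma \ref{comp} on annuli and letting $\ep'\to0$ gives
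\[
v\le u^*\le\max\{u_1,u_2\}\quad\text{for }|x|\ge\rho.
\]
This contradicts \eqref{asym}.

Now let $(y,z)\in Z$ and $x=\pi(y,z)$, and suppose that $u_1(y)<u_2(z)=u_0(x)$. If $y\in\Om_1$, then varying $y$ alone shows that $u_0$ has a local maximum at $x$. This is impossible in $\cO$. If $y\in\hat E_1$, then \eqref{sandwich} gives
\[
u_0(x')\le u_2\Big(\frac{x'-\la y}{1-\la}\Big)\quad\text{for all }x',
\]
with equality at $x$. The right side is positive in $\Om_0$, so it is a solution there. By Lemma \ref{diff}, equality holds throughout $\cO$. This contradicts \eqref{aone}. The case $u_2(z)<u_1(y)$ is symmetric.
\end{proof}

\begin{lemma}\label{lift}
If the segment $[x,x']$ lies in $\cO$ and $y\in Y(x)$, then $y+a(x'-x)\in Y(x')$ for some $a>0$. Consequently $Y(x)\ne\emptyset$ and $u^*(x)=u_0(x)$ for all $x\in\cO$.
\end{lemma}

\begin{proof}
By Lemma \ref{contact}, Proposition \ref{key} applies at each point of $Z$. The coefficients
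\[
a_1=\frac{|\nabla u_0(\pi(y,z))|}{|\nabla u_1(y)|},\qquad a_2=\frac{|\nabla u_0(\pi(y,z))|}{|\nabla u_2(z)|}
\]
are positive and continuous on $Z$, and $\la a_1+(1-\la)a_2=1$. Let $\omega=x'-x$. By Lemma \ref{nagumo}, there is a curve $(y(\tau),z(\tau))$ in $Z$ which starts at the given pair over $x$ and has velocity $(a_1\omega,a_2\omega)$. Its image under $\pi$ is $x+\tau\omega$. Since $Z\cap\pi^{-1}([x,x'])$ is compact, the curve can be continued to $\tau=1$. Then $y(1)=y+a\omega$ with $a=\int_0^1a_1\,d\tau$. The last assertion holds because $Z\ne\emptyset$ and $\cO$ is connected.
\end{proof}

\begin{lemma}\label{homo}
There is $b\in\rn$ such that $Y(x)=\{x+b\}$ for all $x\in\cO$.
\end{lemma}

\begin{proof}
We first find one point at which $Y$ is single valued. Choose $t<T$ with $\bar B(0,\rho)\subset K_1(t)\cap K_2(t)$. Let $x_0$ be a point of $\{u^*\le t\}$ farthest from the origin. Then $x_0\in\cO$ and $u_0(x_0)\le t$. Suppose that $(y,z)$ and $(y',z')$ are pairs in $Z$ over $x_0$. By \eqref{levels}, the points $\pi(y,z')$ and $\pi(y',z)$ lie in $\{u^*\le t\}$, and their midpoint is $x_0$. Both must equal $x_0$, so $y=y'$.

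Next let $B\subset\cO$ be an open ball, and suppose that $Y(x_0)=\{y_0\}$ for some $x_0\in B$. Applying Lemma \ref{lift} from $x\in B\setminus\{x_0\}$ to $x_0$ shows that
\[
Y(x)=\{y_0+a(x-x_0):a\in S(x)\}
\]
for a nonempty set $S(x)\subset(0,\infty)$. Let $x,x'\in B$ with $x-x_0$ and $x'-x_0$ linearly independent, and let $a\in S(x)$. Applying Lemma \ref{lift} from $x$ to $x'$ gives $a''>0$ and $a'\in S(x')$ with
\[
a(x-x_0)+a''(x'-x)=a'(x'-x_0).
\]
Linear independence forces $a=a''=a'$. Hence $S(x)=S(x')$. Since $n\ge2$, the set $S=S(x)$ does not depend on $x$.

For $a\in S$, Lemma \ref{contact} gives $u_0(x)=u_1(y_0+a(x-x_0))$ in $B$. Differentiating at $x_0$ determines $a$ uniquely. So $Y(x)=\{ax+b\}$ on $B$, with constant $a$ and $b$.

It follows that the set where $Y$ is single valued is nonempty, open, and closed in $\cO$, and that $a$ and $b$ are locally constant on it. By connectedness, $Y(x)=\{ax+b\}$ on all of $\cO$. Finally, $a=1$ by \eqref{aone}.
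\end{proof}

\subsection{Final proof of Theorem \ref{thmA}}

\begin{proof}[Proof of part $(a)$]
By Lemma \ref{homo}, the pairs in $Z$ have the form $(x+b,x+b')$, where $\la b+(1-\la)b'=0$. Translate $E_1$ by $-b$ and $E_2$ by $-b'$. This leaves $E_0$ unchanged, and Lemma \ref{contact} gives
\[
u_0=u_1=u_2\quad\text{on }\cO.
\]
By Lemma \ref{pot}$(d)$,
\[
\int_{\{u_i<t\}}\lan\tA(\nabla u_i),\nabla u_i\ran\,dx=t\qquad\text{for }i=0,1,2,\ 0<t<T.
\]
We have $\nabla u_0=0$ almost everywhere outside $\cO$. So, for each $i$, the part of the integral over $\cO$ already equals $t$. Hence $\nabla u_1=\nabla u_2=0$ almost everywhere outside $\cO$. The three functions belong to $W^{1,p}_{\rm loc}(\rn)$, have the same gradient, and agree on $\cO$. They therefore agree almost everywhere.

Fix $0<t<T$. The compact sets $K_i(t)$ differ by null sets, and they have positive measure by the last display. Let $K$ be the support of Lebesgue measure restricted to any one of them. Then $K$ is nonempty and compact, and $K\subset K_i(t)$ for each $i$.

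Let $y\in K_1(t)$. By \eqref{sandwich}, the homothety $z\mapsto\pi(y,z)$ maps $K_2(t)$ into $K_0(t)$, so it maps $K$ into $K$. Its iterates converge to $y$, so $y\in K$. Thus $K_1(t)=K$, and likewise $K_2(t)=K$. We have also shown that $\la K+(1-\la)K\subset K$. Since $K$ is closed, it is convex. Intersecting over $t>0$, we conclude that $\hat E_1=\hat E_2$ and that this set is convex.
\end{proof}

\begin{proof}[Proof of part $(b)$]
Let $\cR(E_1)=0<\cR(E_2)$. If $E_1$ is a point, equality is clear. Conversely, assume equality. For $y\in E_1$, let $v_y$ be the potential of $\la y+(1-\la)E_2\subset E_0$. Then $v_y\ge u_{E_0}$, and the two functions have the same expansion \eqref{asym}. By \eqref{ext1} or \eqref{ext2}, they agree at some point of every large sphere. By Lemma \ref{diff}, they agree near infinity.

If $E_1$ had two points, $u_{E_0}$ would therefore be invariant near infinity under a nonzero translation. This is impossible, since $u_{E_0}<T$ and $u_{E_0}\to T$ at infinity.
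\end{proof}

\section{Proof of Theorem \ref{thmB}}

We may assume $\cR(E)=1$. Take $E_1=E_2=E$ and $\la=1/2$, so that $E_0=E$ and equality holds in \eqref{BM}. The proof of part $(a)$ shows that $K=\{u_E\le t\}$ is convex for $0<t<T$. Since $E$ is convex, $u_E$ is continuous on $\rn$ (see \cite[Lemma 4.1]{AGHLV} and \cite[Lemmas 5.2, 5.3]{ALSV}). So $u_E=t$ on $\partial K$. Hopf's lemma, applied in balls touching $K$ from outside, gives $\partial K\subset\cO$.

Suppose that $y,z\in K$ have their midpoint $x$ on $\partial K$. Then $(y,z)$ and $(x,x)$ both belong to $Z$. By Lemma \ref{homo}, $y=x=z$. Hence $K$ is strictly convex. \qed

\end{document}
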